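# Explosive desynchronization and wide hysteresis in neuron-glial networks with pairwise coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transition to or from synchrony is called explosive when it is abrupt and coherent and incoherent regimes coexist. Simulations of neuron-glial multiplex networks found explosive desynchronization only in the presence of triadic interactions. With pairwise coupling they found explosive synchronization alone, with a hysteresis interval narrower than one percent. We prove that pairwise attractive coupling produces both hysteresis intervals, and that both can be wide. For a weakly coupled sparse random neural layer, states with order parameter one and nearly zero coexist over a range of interlayer couplings whose ends differ by 25%. At stronger interlayer coupling, and for any neural graph, an asynchronous attractor coexists with global locking over a range whose ends differ by 15%. Both effects come from one mechanism: a detuned lattice stabilizes a phase wave among the neurons and destabilizes their in-phase motion. The results concern periodic lattices with strong glial coupling and a small frequency spread within each layer.

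## I. Introduction

Synchrony among oscillators can grow gradually, as in the Kuramoto transition [1], or appear in a jump accompanied by hysteresis. The second scenario usually needs an extra ingredient, such as inertia [2], a correlation between degrees and frequencies [3], adaptive links [4] or higher-order interactions [5].

Multiplex networks offer further routes, reviewed in [6]. These include an inhibitory layer [7] and a frequency offset between the layers [8]. Double explosive transitions have recently been reported with frustrated interlayer links [9] and with adaptive higher-order coupling [10].

A neuron-glial multiplex joins a fast random layer to a slow lattice. Increasing the coupling between them can first destroy neural synchrony and then restore it [11,12]. Laptyeva, Jalan and Ivanchenko [13] studied the character of these transitions numerically. With triadic neural interactions they found two hysteresis intervals, approximately $(0.95,1.02)$ for desynchronization and $(1.1,1.2)$ for synchronization. With pairwise interactions the first was not observed, and the second shrank to about $(1.19,1.20)$.

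The closest analytical result concerns a star graph, whose forward and backward thresholds were obtained by Vlasov, Zou and Pereira [14]. Its asynchronous state is only neutrally stable, a degeneracy known from Josephson arrays [15,16]. It therefore does not provide a second attractor.

In this paper we show that triadic interactions are needed neither for explosive desynchronization nor for wide hysteresis. First, we derive the interaction that the glia mediate between neurons and prove bistability at the desynchronization transition. Second, we prove that the finite stiffness of the lattice turns the neutral state of the star into an attractor, all the way to its fold. We use two established ideas: the elimination of a diffusive medium in favor of nonlocal coupling [17], and the Fourier analysis of twisted states [18].

## II. Model

Each layer contains $N=M^2$ oscillators labelled by the sites of a square lattice. The neural phases $\theta_i$ and glial phases $\phi_i$ obey

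$$
\begin{aligned}
\dot\theta_i&=\omega_{\rm N}+K\sum_jA_{ij}\sin(\theta_j-\theta_i)+\sigma\sum_jC_{ij}\sin(\phi_j-\theta_i),\\
\dot\phi_i&=\omega_{\rm G}+\sigma_{\rm G}\sum_{j\sim i}\sin(\phi_j-\phi_i)+\sigma\sum_jC_{ij}\sin(\theta_j-\phi_i).
\end{aligned}\tag{1}
$$

Here $A$ is the neural adjacency matrix and $j\sim i$ denotes lattice neighbors. With $L$ the lattice Laplacian, $C=5I-L$ links each cell to its mirror and the mirror's four neighbors. We put $\Delta=\omega_{\rm N}-\omega_{\rm G}>0$ and $h=5\sigma$.

These are the equations of [13] without the triadic term. Unlike that work, we use periodic boundaries and equal frequencies within a layer. We also keep $\sigma_{\rm G}$ fixed while $\sigma$ varies, except in the Proposition below.

States are considered modulo a common shift of all phases, and "stable" means exponentially orbitally stable. Every attractor constructed below therefore survives a sufficiently small spread of natural frequencies.

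Brackets $\langle\cdot\rangle$ denote the average over sites, $\|\cdot\|$ the root-mean-square norm, and $P$ the projector onto constants. The neural order parameter is $\rho_{\rm N}=|\langle e^{i\theta}\rangle|$. We scale the lattice coordinates $(X_i,Y_i)$ to period $2\pi$. The mode $e^{i(p_1X+p_2Y)}$, with $-M/2<p_{1,2}\le M/2$, has Laplacian eigenvalue

$$\lambda_p=4-2\cos(2\pi p_1/M)-2\cos(2\pi p_2/M).$$

With $e=(1,0)$, the softness of the lattice is measured by $\beta=\Delta/(\sigma_{\rm G}\lambda_e)$.

## III. Results

### Isolated layers and the in-phase state

In an isolated layer the coupling constant only rescales time, so neither layer has a transition of its own.

For every graph, Eq. (1) has an *in-phase state* $\theta_i=\Theta$, $\phi_i=\Phi$. Its phase difference $\psi=\Theta-\Phi$ obeys $\dot\psi=\Delta-2h\sin\psi$, and locks above

$$\sigma_b=\Delta/10 .$$

The locked state with $\cos\psi>0$ is stable, because its Jacobian is minus the Laplacian of a connected graph with positive weights. Below $\sigma_b$ no globally locked state exists, since $\langle\dot\theta\rangle-\langle\dot\phi\rangle\ge\Delta-2h$.

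### Coupling mediated by the glial layer

Fix $M$ and $\sigma_{\rm G}$, and let $K$ and $\sigma^2$ be small. At $\sigma=0$ the states with uniform $\phi$ form a normally hyperbolic attracting torus, which persists under perturbation [19]. On it write $\theta_i=\omega_{\rm N}t+\vartheta_i+\tilde\theta_i$ and $\phi_i=\omega_{\rm G}t+\tilde\phi_i$, absorbing the slow common glial phase into $\vartheta$. Put $u_i=e^{i\vartheta_i}$. The oscillating parts are, to first order,

$$\tilde\theta_i=\frac{5\sigma}{\Delta}\cos(\Delta t+\vartheta_i),\qquad 
\tilde\phi=\sigma\,{\rm Im}\big[e^{i\Delta t}(\sigma_{\rm G}L+i\Delta)^{-1}Cu\big].$$

They act on neuron $i$ through the term $\sigma\cos(\Delta t+\vartheta_i)[(C\tilde\phi)_i-5\tilde\theta_i]$. Averaging over the period, and dropping a frequency shift common to all neurons, gives

$$\dot\vartheta_i={\rm Im}\,[\bar u_i(Hu)_i],\qquad H=KA+J-iB.\tag{2}$$

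The real symmetric matrices $J$ and $B$ have Fourier symbols

$$J_p-iB_p=\frac{\sigma^2}{2}\,\frac{(5-\lambda_p)^2}{\sigma_{\rm G}\lambda_p+i\Delta}.\tag{3}$$

By the averaging theorem [20], a hyperbolic rigidly rotating solution of (2) gives a nearby periodic solution of (1) with the same stability. Its Jacobian in (2) is

$$\mathcal M_{ij}={\rm Re}(\bar u_iH_{ij}u_j)-\delta_{ij}\,{\rm Re}[\bar u_i(Hu)_i].\tag{4}$$

The contribution of $B$ to the first term is antisymmetric.

Equation (3) shows the mechanism. We have $J_0=0$ and $J_p\ge0$, so the glia reinforce spatially modulated neural patterns and give no support to the uniform one. For the in-phase state, $\mathcal M=J-KL_A$, where $L_A$ is the Laplacian of the neural graph. This state is stable if $KL_A-J$ is positive definite on zero-mean vectors, and unstable if that matrix has a negative eigenvalue.

### Explosive desynchronization

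Let $d$ be the mean neural degree. Define $\sigma_d$ by $J_e=Kd$, that is,

$$\sigma_d^2=\frac{2Kd\,\Delta\,(1+\beta^2)}{(5-\lambda_e)^2\beta}.$$

**Theorem 1.** *For every $\eta>0$ there is a constant $c$ such that an Erdős–Rényi layer with $d\ge c\ln N$ has the following property with probability tending to one as $N\to\infty$. For every $\beta\le1/2$, all sufficiently small $K>0$ and $0<\sigma\le\sigma_d/\eta$:*

*(a) the in-phase state, with $\rho_{\rm N}=1$, is stable for $\sigma\le(1-\eta)\sigma_d$ and unstable for $\sigma\ge(1+\eta)\sigma_d$;*

*(b) for $\sigma\ge(\sqrt{2/\pi}+\eta)\sigma_d$ there is a stable periodic state with $\rho_{\rm N}<\eta$ at all times.*

The ends of the guaranteed bistability interval thus have ratio $\sqrt{\pi/2}\approx1.25$.

*Proof.* Take $J_e$ as the unit of rate, so that $KA=kA/d$ with $k=(\sigma_d/\sigma)^2$. Implicit constants below do not depend on $M$ or $\beta$.

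Since $\lambda_p\ge(4/\pi^2)|p|^2\lambda_e$, we have $|J_p-iB_p|\lesssim|p|^{-2}$ for $p\ne0$. At fixed $p$ and $M\to\infty$, $J_p$ tends to $(1+\beta^2)|p|^2/(|p|^4+\beta^2)$. For large $M$, therefore,

$$J_p=1\ \ (|p|=1),\qquad J_p\le0.6\ \ (|p|>1),\qquad J_{2e}\le0.31.\tag{5}$$

Put $u^0=e^{iX}$ and choose $\eta'$ small in terms of $\eta$. If $c$ is large enough, then with probability tending to one $\|A/d-P\|\le\eta'$ and, for every $i$,

$$\Big|\frac1d\sum_jA_{ij}-1\Big|\le\eta',\quad \frac{|(Au^0)_i|}{d}\le\eta',\quad \frac1d\sum_jA_{ij}|\cos(X_j-X_i)|\le\frac2\pi+\eta'.\tag{6}$$

The norm estimate follows from $\|A-\mathbb EA\|=O(\sqrt d)$ [21]. The estimates (6) follow from Bernstein's inequality and a union bound. Hence $L_A/d=I-P+O(\eta')$, and (5) proves (a).

For (b), evaluate (4) at $u^0$. For a real zero-mean vector $x$,

$$\langle x\,\mathcal Mx\rangle=\sum_{p\ne0}\Big[\frac{\hat H_{p+e}+\hat H_{p-e}}2-1\Big]|x_p|^2+O(\eta')\|x\|^2,\tag{7}$$

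where $\hat H_0=k$ and $\hat H_p=J_p$ otherwise. For $p=\pm e$ the bracket is $(k+J_{2e})/2-1$. For other $p$, at most one of $p\pm e$ has unit length, so the bracket is at most $-0.2$. Thus (7) is at most $-\|x\|^2/20$ when $k\le\pi/2$.

We now correct $u^0$ to an exact rotating solution $u=u^0e^{ix}$ with $\langle x\rangle=0$. The coefficient $B_0$ is large for small $\beta$, so we separate it by writing $H=H_\perp-iB_0P$. With unknowns $x$, $\zeta\in\mathbb C$ and $\Omega\in\mathbb R$, the equations are

$${\rm Im}[\bar u_i(H_\perp u)_i]-{\rm Re}(\bar u_i\zeta)-\Omega=0,\qquad \langle u\rangle-\zeta/B_0=0 .$$

At $(x,\zeta,\Omega)=(0,0,-B_e)$ their residual is $O(\eta')$ in the maximum norm. The linearized problem at this point is

$$\mathcal M_\perp x-{\rm Re}(\bar u^0\zeta)-\hat\Omega=f,\qquad i\langle u^0x\rangle-\zeta/B_0=f_0,\tag{8}$$

where $\mathcal M_\perp$ is (4) with $H_\perp$ in place of $H$. It has the same quadratic form (7).

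Multiply the first equation by $x$ and average. The second equation gives ${\rm Re}(\zeta\langle\bar u^0x\rangle)={\rm Re}(i\zeta\bar f_0)$, so $\|x\|^2\lesssim\|x\|\|f\|+|\zeta||f_0|$. Multiplying instead by $1$ and by $u^0$ gives $|\hat\Omega|+|\zeta|\lesssim\|x\|+\|f\|$. Together these yield

$$\|x\|+|\zeta|+|\hat\Omega|\lesssim\|f\|+|f_0|.$$

The lattice part of $H_\perp$ has a square-summable symbol, so it is uniformly bounded from $\|\cdot\|$ to the maximum norm. The diagonal term in (4) is $-1+O(\eta')$. Reading (8) site by site and using (6), we obtain

$$\big(1-2k/\pi-O(\eta')\big)\|x\|_\infty\lesssim\|f\|_\infty+|f_0| .$$

In the range of (b), the linearization therefore has a uniformly bounded inverse in the maximum norm. The second derivatives of the equations are also uniformly bounded in that norm. The contraction principle gives a solution with $\|x\|_\infty+|\zeta|=O(\eta')$, and hence $|\langle u\rangle|=O(\eta')$.

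At this solution the Jacobian of the $H_\perp$ term has changed by $O(\eta')$ in operator norm. The $B_0$ term contributes an antisymmetric matrix and a diagonal of size $O(|\zeta|)$. The quadratic form remains negative definite, so the solution is stable. The averaging theorem completes the proof. ∎

**Bounded degree.** The logarithm can be avoided for other graphs. For even $M$, pair each site with its translate by $(M/2,0)$. Draw a random regular graph on the pairs, and join each neuron to both members of every adjacent pair.

Then $Au^0=0$, so $u^0$ is an exact solution. Friedman's theorem [22] gives $\|A/d-P\|=O(d^{-1/2})$ with high probability. Part (a) and Eq. (7) now give bistability for

$$1+O(d^{-1/2})<k<2-J_{2e}-O(d^{-1/2})$$

at a large fixed degree. For large $M$ and $d$ and small $\beta$, the ratio of the ends in $\sigma$ approaches $\sqrt7/2\approx1.32$.

**The loss of coherence is hard.** We verify this for translation-invariant graphs with small $\|A/d-P\|$. Examples are the complete graph and random Cayley graphs of logarithmic degree [23]. We take $A/d=P$; in general the coefficients below change by $O(\|A/d-P\|)$.

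Near the in-phase state, and up to a common frequency, Eq. (2) reads

$$\dot x_i=[(J-k)x]_i+\tfrac12\sum_jB_{ij}(x_j-x_i)^2-\tfrac16\sum_j(J+kP)_{ij}(x_j-x_i)^3+\dots$$

Put $x={\rm Re}(z_1e^{iX}+z_2e^{iY})$ at leading order. At $k=1$ the quadratic term generates the harmonics $p=(\pm2,0),(0,\pm2),(\pm1,\pm1)$. Their amplitudes are those of $x^2/2$ multiplied by $(B_0-2B_e+B_p)/(1-J_p)$. Substituting back gives

$$\dot z_1=z_1\Big[1-k+\tfrac18\Gamma_{(2,0)}|z_1|^2+\tfrac12\Gamma_{(1,1)}|z_2|^2\Big],$$

$$\Gamma_p=\frac{(B_0-B_p)(B_0-2B_e+B_p)}{1-J_p}-(1-J_p),$$

and the symmetric equation for $z_2$. For $\beta\le1/2$ we have $B_0\ge5/2$ and $0<B_p<B_e\le1/2$, so both $\Gamma_p$ exceed $2$. The bifurcation is subcritical, and no small-amplitude attractor replaces the in-phase state.

Bistability also occurs along the passage $\sigma_{\rm G}=\sigma$ used in [13], where the lattice is not stiff.

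**Proposition.** *Let $\sigma_{\rm G}=\sigma$, let the neural graph be complete, and put $\sigma_*=(Kd\Delta^2/36)^{1/3}$. Fix $\eta>0$, take $M$ even and large, and then $K$ small. In the range $\eta\le\sigma/\sigma_*\le1/\eta$, the in-phase state is stable below $(1-\eta)\sigma_*$ and unstable above $(1+\eta)\sigma_*$. A stable state with $\rho_{\rm N}<\eta$ exists above $(2^{-1/3}+\eta)\sigma_*$.*

*Proof.* Now $K=O(\sigma^3)$, and we average both layers together. The averaged glial equation is the lattice term plus $O(\sigma^2)$. At second order, the averaged neural equation depends on $\phi$ only through $-(\sigma^2/2\Delta)|(Ce^{i\phi})_i|^2$, whose derivative vanishes at uniform $\phi$. At uniform $\phi$ it agrees through third order with (2), because terms odd in the interlayer coupling average to zero.

A glial perturbation is thus driven at order $\sigma^2$, damped at rate $\sigma\lambda_p$, and acts back at order $\sigma^3$. This changes the neural exponents only by $O(\sigma^4)$.

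By symmetry, a neural plane wave with uniform $\phi$ solves the averaged equations to every order, and its Fourier perturbations decouple. Averaging to a sufficiently high order therefore transfers its existence and stability to (1).

To leading order, $J_p=\sigma^3\lambda_p(5-\lambda_p)^2/(2\Delta^2)$. It has a unique nondegenerate maximum $J_{\max}=36\sigma^3/\Delta^2$ at $p=(M/2,M/2)$. The in-phase state loses stability at $Kd=J_{\max}$.

For the wave with vector $q=(M/2-1,M/2)$, the growth rates are $(\hat H_{q+p}+\hat H_{q-p})/2-J_q$, where $\hat H_0=Kd$ and $\hat H_p=J_p$ otherwise. For small $p/M\neq0$ they are negative by strict concavity. For the remaining $p\ne\pm q$ they are negative because $q\pm p$ stay away from the maximum. For $p=\pm q$ they are negative when $Kd<2J_q-J_{2q}$, and this bound tends to $2J_{\max}$ as $M\to\infty$. ∎

### Explosive synchronization

We now let $\sigma$ be comparable to $\Delta$. Put $\sigma_f=\Delta/(5\sqrt3)$. For $\sigma<\sigma_f$ define $a\in(0,1/\sqrt3)$ and $\nu$ by

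$$\frac h\Delta=\frac{2a}{1+3a^2},\qquad \nu=\Delta\,\frac{1-a^2}{1+3a^2}.$$

The values $\sigma_b$ and $\sigma_f$ are the star-graph thresholds [14] for equal weights. What is new below is the stability of the two drifting states.

**Theorem 2.** *Fix $\eta>0$. Take $M$ large enough, then $\beta$ small enough, then $K\ge0$ small enough. For every neural graph:*

*(a) for $\eta\le\sigma\le\sigma_f-\eta$ there is a stable periodic state with $|\rho_{\rm N}-a|<\eta$, in which the neurons outrun the glia at a rate within $\eta$ of $\nu$;*

*(b) the in-phase state is unstable for $\eta\le\sigma\le\sigma_b-\eta$, and locked and stable for $\sigma>\sigma_b$;*

*(c) if the network is in the state (a) and $\sigma$ is raised in one step to a value in $[\sigma_f+\eta,1/\eta]$, then after a transient $\rho_{\rm N}>1-\eta$ forever.*

*Proof.* Hyperbolic periodic orbits persist under small $K$, so in (a) and (b) it suffices to take $K=0$.

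**Step 1: reduction.** Let $\Phi=\langle\phi\rangle$ and $\chi_i=\theta_i-\Phi-\pi/2$. For large $\sigma_{\rm G}$ there is an attracting slow manifold [19]. It inherits the lattice symmetries, and on it

$$\phi-\Phi=(\sigma/\sigma_{\rm G})L^+C\cos\chi+O(\sigma_{\rm G}^{-2}),$$

where $L^+$ is the pseudoinverse. Define $\varepsilon W=(\sigma^2/\sigma_{\rm G})CL^+C$, normalized so that the symbol of $W$ has $w_e=1$. Then $\varepsilon=O(\beta)$, $w_0=0$, and $w_p\to|p|^{-2}$ uniformly as $M\to\infty$. Equation (1) becomes

$$\dot\chi_i=\Delta-h\langle\cos\chi\rangle-h\cos\chi_i-\varepsilon\sin\chi_i\,(W\cos\chi)_i-\varepsilon\langle\sin\chi\,W\cos\chi\rangle+O(\varepsilon^2).\tag{9}$$

A zero-mean perturbation of the drifting in-phase state obeys $\dot x=h\sin\chi\,x+\varepsilon\sin^2\!\chi\,Wx+O(\varepsilon^2)x$. The time average of $\sin\chi$ vanishes, so the mode $e$ grows. This proves (b).

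**Step 2: the wave.** Choose the time unit so that $\nu=1$, and put $\tau=a^2<1/3$. Then $h=2a/(1-\tau)$ and $\Delta-ha=(1+\tau)/(1-\tau)$. We use the Möbius substitution familiar from Josephson arrays [16],

$$e^{i\chi}=\frac{e^{i\xi}+a}{1+ae^{i\xi}}=s(\xi)+iq(\xi),\qquad R(\xi)=\frac{d\xi}{d\chi}=\Delta-ha+h\cos\xi .$$

The Fourier coefficients of $s$ are $s_0=a$ and $s_n=\frac12(1-\tau)(-a)^{|n|-1}$ for $n\neq0$. Since $R(\Delta-ha-hs)=1$ and $Rq=\sin\xi$, Eq. (9) becomes

$$\dot\xi_i=1+R(\xi_i)U-\varepsilon\sin\xi_i\,(Ws)_i+O(\varepsilon^2),\qquad U=-h(\langle s\rangle-a)-\varepsilon\langle qWs\rangle.\tag{10}$$

In Steps 2–4 we replace lattice averages by integrals and $w_p$ by $|p|^{-2}$ for $p\ne0$. Step 5 restores finite $M$. We write $w_n=w_{(n,0)}$.

To first order, (10) has a travelling wave $\xi=\Xi(x)=x+\varepsilon b(x)$, where $x=X+t$ and $b'=-\sin x\,Ws$. The function $b$ is even, so $U$ and the frequency shift vanish at this order. Its Fourier coefficients are $b_0=0$ and

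$$b_n=(1-\tau)(-a)^{n-2}\kappa_n,\qquad \kappa_n=\frac{w_{n-1}-\tau w_{n+1}}{4n}\qquad(n\ge1).$$

We set $\kappa_0=0$. A perturbation $e^{zt+imY}\Xi'(x)v(x)$ satisfies, to first order,

$$zv=-v'+R\langle gv\rangle+\varepsilon\Big\{(R'b-Rb')\langle gv\rangle+R\big\langle[(gb)'-g_2]v\big\rangle+\mathcal Dv\Big\},\tag{11}$$

where

$$g=-hs',\qquad g_2=q'Ws+s'Wq,\qquad \mathcal Dv=\sin x\,[(Ws')v-W(s'v)].$$

For $m\ne0$ all the averages vanish, and the last $W$ has symbol $w_{(n,m)}$. The function $g_2={\rm Im}[(s+iq)'W(s+iq)]$ contains only harmonics $|n|\ge2$.

**Step 3: the exponents.** For $m=0$, direct multiplication of the Fourier series gives $\langle ge^{inx}\rangle=-in(-a)^{|n|}$, $\mathcal D1=0$ and

$$\mathcal D_{nj}=\tfrac12\big[(n-1-j)s_{n-1-j}(w_{n-1-j}-w_{n-1})-(n+1-j)s_{n+1-j}(w_{n+1-j}-w_{n+1})\big].$$

Consequently

$$(R'b-Rb')_n=-i(-a)^{n-2}Q_n\quad(n\ge1),$$

$$(n+1)\mathcal D_{n,1}+(n-1)\mathcal D_{n,-1}=\tfrac14(1-\tau)(-a)^{n-3}E_n\quad(n\ge2),$$

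where, with $G_n=n(w_n-w_{n+1})$,

$$Q_n=n(1+\tau)\kappa_n-(n-2)\kappa_{n-1}-\tau(n+2)\kappa_{n+1},$$

$$E_n=(n+1)(G_{n-2}-\tau G_n)-\tau nG_{n-1}+\tau^2\frac{(n-1)(n+2)}{n+1}G_{n+1}.$$

We abbreviate

$$\gamma=ah<1,\qquad \mu_n=\frac{\gamma}{n^2-1+\gamma}\le\frac1{n^2},\qquad S_n=\frac{n\tau^{n-1}Q_n}{1-\tau},\qquad T_n=\frac{n\tau^{n-2}E_n}8 .$$

At $\varepsilon=0$ and fixed $m$, the eigenvalues of (11) are simple and imaginary. The solution $v=1$, $m=0$ is the time shift. We write the first-order change of each other eigenvalue as $\varepsilon(1-\tau)\Lambda$. Up to complex conjugation there are three cases.

*(i) $m\ne0$.* Here $z=-in$ and $v=e^{inx}$, so

$$\Lambda=-\tfrac14\big(2-w_{(n-1,m)}-w_{(n+1,m)}\big)\le-\tfrac14\big(2-1-\tfrac15\big)=-\tfrac15 .$$

*(ii) $m=0$, $n\ge2$.* Here $z=-in$, and the left eigenvector is the $n$th Fourier coefficient. The right eigenvector is

$$v=e^{inx}+{\rm const}+\frac{ih}2U_n\Big(\frac{e^{ix}}{n-1}+\frac{e^{-ix}}{n+1}\Big),\qquad U_n=\langle gv\rangle=-in(-a)^n(1-\mu_n).$$

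Substitution in (11) gives

$$\Lambda_n=-\tfrac14(2-w_{n-1}-w_{n+1})-(1-\mu_n)S_n-\mu_nT_n.\tag{12}$$

*(iii) The collective mode.* Here $z=-i\omega$ with $\omega^2=1-\gamma$. The right eigenvector is $v={\rm const}+(\sin x-i\omega\cos x)/a$. The left eigenvector is $\ell(f)=\langle g(z+\partial_x)^{-1}f\rangle$, so that

$$\ell(e^{inx})=-\frac{n(-a)^{|n|}}{n-\omega},\qquad \ell(R)=\langle gv\rangle=1,\qquad \ell(v)=-\frac{2i\omega}{\gamma}.$$

The function $g_2$ drops out. Combine the terms with indices $n$ and $-n$, using $\mathcal D_{-n,-j}=\mathcal D_{nj}$ and $n^2-\omega^2=\gamma/\mu_n$. The first and third terms in the braces of (11) contribute $-\sum_{n\ge1}\mu_nS_n$ and $-\frac7{16}+\sum_{n\ge2}\mu_nT_n$. The second contributes $\gamma\langle gb\sin x\rangle/[2a(1-\tau)]$. Altogether,

$$\Lambda_1=-\frac7{16}-S_1+\sum_{n\ge2}\mu_n(T_n-S_n)+\frac\gamma2\sum_{n\ge1}\kappa_n\tau^{n-2}\big[(n+1)\tau-n+1\big].\tag{13}$$

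**Step 4: their signs.** We use $w_n=n^{-2}$ for $n\ge1$ and $\tau\le1/3$. We have $\kappa_1<0$ and $\kappa_n>0$ for $n\ge2$, so every term of the last sum in (13) is nonpositive. The lowest coefficients satisfy

$$-S_1=\frac{7\tau/16+\tau^2/48}{1-\tau}\le\frac29,\qquad S_2>0,\qquad T_2=-\frac{7\tau}{12}+\frac{7\tau^2}{144}\in\Big[-\frac7{36},0\Big].$$

The sequences $n\kappa_n$ ($n\ge2$) and $G_n=(2n+1)/[n(n+1)^2]$ ($n\ge1$) decrease. For $n\ge3$ it follows that

$$-Q_n\le(n-2)\kappa_{n-1}\le\tfrac18,\qquad 0\le E_n\le(n+1)G_{n-2}\le3 .$$

Hence $-S_n\le n\tau^{n-2}/16$ and $0\le T_n\le3n\tau^{n-2}/8$. Equations (12) and (13) now give

$$\Lambda_1\le-\frac7{16}+\frac29+\frac7{16}\sum_{n\ge3}\frac{\tau^{n-2}}n\le-\frac{41}{288},$$

$$\Lambda_2\le-\frac29+\frac7{144},\qquad \Lambda_n\le-\frac{27}{64}+\frac1{16}\quad(n\ge3).$$

Thus $\Lambda<-1/8$ for every nontrivial mode, throughout $0<a<1/\sqrt3$.

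**Step 5: finite lattices.** On the lattice, a wave $\xi_i=\Xi(X_i+\tilde\nu t)$ obeys the same equations with the $M$-periodic symbol $w_p$. The average is replaced by

$$\Pi f(x)=M^{-1}\sum_jf(x+2\pi j/M).$$

At $\varepsilon=0$, the choice $\Xi=x$, $\tilde\nu=1$ leaves a residual $O(a^M)$. The operator $\Pi-\langle\cdot\rangle$ has norm $O(1/M)$ from $H^1$ to $L^2$, and the zero eigenvalue of (11) is simple. The implicit function theorem, with $\langle\Xi-x\rangle=0$, therefore gives a wave for large $M$ and small $\varepsilon$. At $\varepsilon=0$ it is exponentially close to the continuum wave. By parity, $\tilde\nu$ has no term linear in $\varepsilon$.

For each $m$, the Floquet exponents are the eigenvalues of the lattice version of (11), taken modulo $iM\tilde\nu$. Consider small circles around the unperturbed eigenvalues with $-M/2<n\le M/2$. On them the resolvent is bounded, and it is $O(1/M)$ on harmonics beyond $3M/4$. Since $g$ has exponentially decaying coefficients, $(\Pi-\langle\cdot\rangle)g$ composed with the resolvent is $O(1/M)$.

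Each of these eigenvalues therefore stays simple, and its right and left eigenvectors change by $O(1/M)$, uniformly in $n$ and $m$. They account for all $M^2$ exponents.

At $\varepsilon=0$, Eq. (10) is reversible under $(\xi,t)\to(-\xi,-t)$. The spectrum is then symmetric under $z\to-\bar z$, so these simple eigenvalues remain exactly imaginary.

Their derivatives in $\varepsilon$ are given by the first-order perturbation formula. Its eigenvectors, coefficient functions and symbol converge uniformly to those of Step 3 as $M\to\infty$. For large $M$, every nontrivial exponent thus has a derivative with negative real part. Taking $\varepsilon$ small at fixed $M$ makes the wave stable.

All estimates are uniform on compact intervals of $a$. The wave has $\rho_{\rm N}=a+O(a^{M-1})+O(\varepsilon)$, which proves (a).

**Step 6: the jump.** In the limit $\varepsilon=K=0$, $M=\infty$, the phases $\chi$ of the wave are distributed according to a Poisson kernel. This family of distributions is invariant [24], and $\alpha=\langle e^{i\chi}\rangle$ obeys the equation of the star graph [14],

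$$\dot\alpha=i(\Delta-h\,{\rm Re}\,\alpha)\alpha-\tfrac{ih}2(1+\alpha^2).$$

An equilibrium with $|\alpha|<1$ must be real and satisfy $h/\Delta=2\alpha/(1+3\alpha^2)$. There is none for $\sigma>\sigma_f$. The unit circle carries one source and one sink $e^{i\chi_*}$, where $\chi_*=-\arccos(\Delta/2h)$. By the Poincaré–Bendixson theorem, $\alpha\to e^{i\chi_*}$.

By Gronwall's inequality, the network follows this solution on any fixed time interval when $M$ is large and $\varepsilon$ and $K$ are small. Choose $\iota\ll r\ll\eta$. At some time, all but a fraction $\iota$ of the phases lie in an arc of length $r/4$ inside $[\chi_*-r,\chi_*+r]$.

This property persists. The cosine increases on that interval, so by (9) differences within the group contract, up to $O(\varepsilon+K)$. If the group touches $\chi_*+r$, then

$$\langle\cos\chi\rangle\ge\cos(\chi_*+3r/4)-2\iota>\cos\chi_*,$$

and its leading member moves back. The lower end is treated in the same way. The group stays locked to the glia forever, which proves (c). ∎

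For the detuning $\Delta=9$ of [13], the bistability interval tends to $0.9<\sigma<1.039$, with ratio $2/\sqrt3\approx1.15$. At its upper end $\rho_{\rm N}$ jumps from about $0.58$ to about $1$. The drift rate drops from about $\Delta/3$ to zero for all but a small fraction of the neurons.

Theorem 1 holds for every $\beta\le1/2$, and Theorem 2 holds for every graph. A single network with a sparse Erdős–Rényi layer, a stiff lattice and small $K$ therefore has both intervals.

## IV. Conclusion

Pairwise attractive coupling suffices for both explosive transitions of a neuron-glial multiplex. The desynchronization hysteresis, previously seen in this model only with triadic terms, spans at least 25% asymptotically on sparse Erdős–Rényi graphs. It approaches 32% on suitable graphs of bounded degree. The synchronization hysteresis spans 15% on any graph, against less than 1% in the pairwise simulations of [13].

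The cause is the response of a detuned lattice. It reinforces modulated neural patterns, and so destabilizes in-phase drift and stabilizes a wave.

These results hold in parameter regimes different from those simulated in [13]. We require periodic boundaries, weak neural coupling and a small frequency spread. Except in the Proposition, we also require $\sigma_{\rm G}$ of order at least $\Delta M^2$. The subcritical character of desynchronization is established for translation-invariant graphs. We have not determined which attractor is reached after the in-phase state loses stability, nor followed the wave through the couplings between the ranges of the two theorems.

For models of neural tissue, the results show that abrupt and history-dependent loss of synchrony does not by itself indicate higher-order interactions. A slower diffusive medium can produce it.
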